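\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\width}{\mathrm{width}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}\ }

\title{An $O(n+1/\eps^2)$-Time $(1+\eps)$-Approximation Algorithm\\ for the Two-Line-Center Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-line-center problem asks for two slabs of smallest common width that cover $n$ given points in the plane. We give a deterministic $(1+\eps)$-approximation algorithm with running time $O(n+1/\eps^2)$. The previous bound, due to Chung, Maheshwari, and Smid, is $O(n+(1/\eps^3)\log(1/\eps))$. For $n\le 1/\eps^2$, a randomized version of our algorithm takes $\Ot((n/\eps)^{2/3}+1/\eps^{7/4})$ time. We also give evidence that the exponent $2$ is the right one for algorithms that are linear in $n$. Any smaller exponent would solve, in linear time, a Hopcroft-type incidence problem on the integer grid for which the standard methods are polynomially slower.
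\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in the plane. In the two-line-center problem, we want to place two lines so that the largest distance from a point of $S$ to the nearer line is as small as possible. Equivalently, we want to cover $S$ by two slabs of the smallest possible common width, which we denote by $w^*$. With $k$ lines in place of two, this is a basic form of projective clustering. It is NP-hard if $k$ is part of the input~\cite{MT}, and it has a near-linear approximation scheme for each fixed $k$~\cite{APV05}.

For $k=1$, the optimum is the width of $S$. Chan~\cite{Chan} approximates it within a factor of $1+\eps$ in $O(n+1/\eps)$ time.

For $k=2$, Jaromczyk and Kowaluk~\cite{JK} compute $w^*$ exactly in $O(n^2\log^2 n)$ time. Agarwal, Procopiuc, and Varadarajan~\cite{APV03} gave a $(1+\eps)$-approximation algorithm whose running time is near-linear in $n$. Chung, Maheshwari, and Smid~\cite{CMS} recently obtained the running time $O(n+(\mu/\eps)\log\mu)$, where $\mu=\min\{n,1/\eps^2\}$. They shrink $S$ to a certificate of $O(1/\eps^2)$ points, and solve a fixed-orientation problem on it for each of $O(1/\eps)$ orientations. We know of no later improvement.

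We reduce the number of points that have to be kept, and we avoid solving a separate problem for every orientation. Our results are listed below and compared with earlier work in Table~\ref{tab}. The notation $\Ot$ hides factors polylogarithmic in $1/\eps$.

\begin{enumerate}
\item \textbf{Linear time.} Two slabs of width at most $(1+\eps)w^*$ that cover $S$ can be found deterministically in $O(n+1/\eps^2)$ time (Theorem~\ref{thm:main}). Thus linear time suffices for every $\eps\ge n^{-1/2}$, where previously $\eps$ had to exceed $n^{-1/3}$.

\item \textbf{Higher precision.} If $n\le 1/\eps^2$, such slabs can be found with high probability in $\Ot((n/\eps)^{2/3}+1/\eps^{7/4})$ time (Theorem~\ref{thm:main}). Together, the two bounds are polynomially smaller than those of both~\cite{JK} and~\cite{CMS} whenever $n=1/\eps^{s}$ with $7/8<s<3$.

\item \textbf{A barrier.} One would like to match the $O(n+1/\eps)$ bound for a single line. We show that even $O(n+1/\eps^{2-\beta})$ time, for a constant $\beta>0$, would give a linear-time algorithm for a point--line incidence problem on the grid (Theorem~\ref{thm:barrier}). The hardness of that problem is not a standard hypothesis, so this is evidence of optimality and not a proof.
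\end{enumerate}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
 & \textbf{Running time} & \textbf{Reference}\\
\midrule
Exact & $O(n^2\log^2 n)$ & \cite{JK}\\
\midrule
Approximation & $O(n\log n+\frac{n}{\eps^2}\log\frac1\eps+\frac1{\eps^{7/2}}\log\frac1\eps)$ & \cite{APV03}\\
 & $O(\frac n\eps\log\frac1\eps)$, \ $O(n+\frac1{\eps^3}\log\frac1\eps)$ & \cite{CMS}\\
 & $\boldsymbol{O(n+\frac1{\eps^2})}$ & Section~\ref{sec:general}\\
 & $\boldsymbol{\Ot((\frac n\eps)^{2/3}+\frac1{\eps^{7/4}})}$ for $n\le\frac1{\eps^2}$, randomized & Section~\ref{sec:general}\\
\bottomrule
\end{tabular}
\caption{Earlier and new running times for the two-line-center problem.}
\label{tab}
\end{table}

\subsection{Outline}

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:ingredients} collects our tools. The anchor pairs of~\cite{APV03,CMS} locate one optimal slab roughly, which lets us classify a solution as \emph{one-sided} or \emph{crossing}. The new tool is an algorithm for the \emph{corner problem}, a linear model of a rhombus whose corners are constrained by four staircases. It uses monotone min-plus convolution~\cite{CL,CDXZ,BDP}. The connection between this operation and sums of two staircases appears in~\cite{CL}, and it is used in~\cite{GKST} to approximate Pareto sums.

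Section~\ref{sec:onesided} treats one-sided pairs. Here the first slab has one degree of freedom, and each of its positions is tested on $\Ot(1/\sqrt\eps)$ points.

Section~\ref{sec:crossing} treats crossing pairs. Here $O(1/\eps)$ points represent all of $S$. Building on the notion of dominance of Ahn and Bae~\cite{AB} and on the sweep in~\cite{CMS}, we divide the search into parameter boxes of side $\sqrt\eps$. Inside a box, the geometry is linear up to an error of $O(\eps)$, and the search becomes a corner problem.

Section~\ref{sec:general} combines the two cases. The barrier is proved in Appendix~\ref{sec:barrier}.

\section{Preliminaries}
\label{sec:prelim}

We work on a real RAM with square roots and, as in~\cite{CMS}, the floor function. After decreasing $\eps$ by a constant factor, we may assume that
\[
\eps=1/m^2\quad\text{and}\quad\delta=1/m
\]
for a sufficiently large integer $m$. All hidden constants are absolute.

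We first run the algorithm of~\cite{CMS} with error parameter $\delta$, in $O(n+m^3\log m)$ time. If it returns width $0$, we are done. Otherwise we scale the plane so that it returns width $1$. Then $1-\delta\le w^*\le 1$, and it suffices to find a cover of width $w^*+O(\eps)$. Since a slab can be cut into two halves,
\begin{equation}\label{eq:width}
\width(S)\ge 2w^*\ge 2-2\delta .
\end{equation}

A region \emph{nearly covers} a point set if every point of the set is within distance $O(\eps)$ of it. The constant may grow each time that we pass from one set to another, which happens a bounded number of times.

The letter $w$ always denotes a trial width with $|w-1|\le 2\delta$. Let $\nu(t)=\sqrt{1+t^2}$. This function is convex and $1$-Lipschitz, and $\nu''=\nu^{-3}$. In orthonormal coordinates $(X,Y)$, the sets
\[
\sigma(a,b)=\{\,|Y-bX-a|\le w\nu(b)/2\,\},\qquad
\tau(c,d)=\{\,|X-dY-c|\le w\nu(d)/2\,\}
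\]
are slabs of width $w$. We call $b$ the \emph{slope} of the first and $d$ the \emph{inverse slope} of the second. The words \emph{above} and \emph{below} a slab are meant strictly.

\section{Ingredients}
\label{sec:ingredients}

We need three ingredients: (1) ways to thin out a point set, (2) a coordinate system adapted to one optimal slab, and (3) an algorithm for the corner problem.

\subsection{Kernels and Lanes}

A \emph{kernel} of a point set $P$ is a subset of $O(m)$ points whose extent in every direction is at least $1-\eps$ times that of $P$. Kernels were introduced in~\cite{AHV}, and one can be computed in $O(|P|+m^2)$ time~\cite{Chan}. A slab of width $O(1)$ that nearly covers a kernel of $P$ also nearly covers $P$.

A \emph{lane} is the region between two parallel non-vertical lines at vertical distance $\eps$. A \emph{tile} is the part of a lane between two vertical lines. The \emph{ends} of $P$ in a lane or tile are the leftmost and the rightmost point of $P$ in it. The certificates of~\cite{APV05,CMS} rest on a variant of the following fact.

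\begin{observation}\label{obs:ends}
Every point of $P$ in a lane or tile is within distance $\eps$ of the segment that joins the two ends.
\end{observation}

The next lemma is a standard bound for offline range searching. We recall the argument.

\begin{lemma}\label{lem:range}
Given $q$ lanes and $\ell\le q^2$ points, the ends in all lanes can be found in time $O((q+(\ell q)^{2/3})\,\mathrm{polylog}\,q)$.
\end{lemma}

\begin{proof}
Let $s=\lceil(\ell^2/q)^{1/3}\rceil$. In $O(qs)$ time, build a hierarchical cutting~\cite{Chazelle} of the bounding lines. It has $O(s^2)$ leaf cells, each crossed by $O(q/s)$ lines. Split the leaves further so that each has $O(1+\ell/s^2)$ points, and store the leftmost and rightmost point of every cell. The lanes decompose into a total of $O(qs)$ whole cells and crossed leaves. In a leaf, we rotate a direction and keep the points sorted along it in a balanced tree, so that each crossing lane is a range in the tree at the time of its slope. Up to logarithmic factors, the total time is $\ell+qs+\ell^2/s^2$.
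\end{proof}

\subsection{A Frame and a Target Pair}

\begin{lemma}[Anchor pairs, {\cite[Section 3.1]{CMS}}]\label{lem:anchor}
In $O(n)$ time, one can find at most $11$ pairs of points of $S$ with the following property. If two slabs cover $S$, then they can be named $\sigma_1,\sigma_2$ so that one of the pairs $(p,q)$ lies in $\sigma_1$, and every point of $S\setminus\sigma_2$ is within distance $4|pq|$ of $p$.
\end{lemma}

The statement in~\cite{CMS} is phrased with diameters. The form above is what its proof gives: the pair found there either has $|pq|\ge\diam(S)/4$, or lies in $S\setminus\sigma_2$ and has $|pq|\ge\diam(S\setminus\sigma_2)/2$.

\begin{definition}[Frame]
A \emph{frame} is an orthonormal coordinate system with its origin in $S$, together with a number $D\ge1$. Let $\cR=[-D,D]\times[-2,2]$. A slope $b$ is \emph{flat} if $|b|\le1/(1000D)$, and it is \emph{fine} if it is also a multiple of $\eps/D$. The frame is \emph{good} if $S$ has a cover by slabs $\sigma_1^*,\sigma_2^*$ of width $w^*$ such that $\sigma_1^*$ has flat slope and contains the origin, and $S\setminus\sigma_2^*\subset\cR$.
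\end{definition}

\begin{lemma}\label{lem:frame}
In $O(n)$ time, we can find $O(1)$ frames, one of which is good.
\end{lemma}

\begin{proof}
For each pair $(p,q)$ of Lemma~\ref{lem:anchor}, put the origin at $p$ and let $D=\max\{1,4|pq|\}$. A slab of width $w^*$ containing $p$ and $q$ makes an angle of $O(1/D)$ with $pq$. As $X$-axis, we try $O(1)$ directions that cover this range with spacing at most $1/(2000D)$.
\end{proof}

For a frame, let $P=S\cap\cR$, and fix a kernel $Z$ of $P$. Suppose that the frame is good and that $w\ge w^*+4\eps$. Rounding the slope of $\sigma_1^*$ toward zero to a fine slope $b$ changes $Y-bX$ by at most $\eps$ on $\cR$. Hence there is an offset $a\in\eps\Z$ with $|a|\le0.6$ such that $\sigma(a,b)\supset\sigma_1^*\cap\cR$.

\begin{definition}[Target pair]
In this situation, we call $(\sigma^0,\tau^0)=(\sigma(a,b),\sigma_2^*)$ the \emph{target pair}. It is \emph{crossing} if $Z$ has a point above $\sigma^0$ and a point below $\sigma^0$. Otherwise it is \emph{one-sided}.
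\end{definition}

The target pair satisfies $S\setminus\tau^0\subset\sigma^0\cap\cR$. A \emph{test} for a frame and a width $w$ is an algorithm that either fails or returns two slabs of width $w$ that nearly cover $S$. We will give one test for each kind of target pair.

\subsection{The Corner Problem}

The min-plus convolution of two sequences $\mathsf A,\mathsf B$ is $\mathsf C[t]=\min_{p+q=t}(\mathsf A[p]+\mathsf B[q])$. Let both be non-increasing integer sequences of length at most $\ell=O(m)$, with entries of absolute value $O(m)$. Bringmann, D\"urr, and Polak~\cite{BDP}, extending~\cite{CDXZ}, compute $\mathsf C$ with high probability in $\Ot(\ell\sqrt m)$ time. Chan and Lewenstein~\cite{CL} compute it deterministically in $O(m^{1.864})$ time, and the better of this bound and the trivial $O(\ell^2)$ is $O(\ell m^{0.94})$. We therefore write the cost as
\[
\Ot(\ell m^\gamma),\qquad\text{where $\gamma=1/2$ with randomization and $\gamma=0.94$ without.}
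\]

Fix $\kappa\in[0,1]$. We write the points of two copies of $\R^2$ as $y=(y_1,y_3)$ and $x=(x_1,x_3)$, and give each point two more coordinates:
\begin{equation}\label{eq:coords}
y_2=\frac{\kappa y_1-y_3}{1+\kappa},\quad
y_4=\frac{\kappa y_3-y_1}{1+\kappa},\qquad
x_2=\frac{\kappa x_3-x_1}{1+\kappa},\quad
x_4=\frac{\kappa x_1-x_3}{1+\kappa}.
\end{equation}
Later, $y_i$ and $x_i$ will measure how far two slabs move outward at the $i$th corner of their intersection. All coordinates are $1$-Lipschitz in the maximum norm, and
\begin{equation}\label{eq:ident}
(1-\kappa)y_1+\kappa y_2+y_4=0,\qquad
(1-\kappa)x_1+x_2+\kappa x_4=0,\qquad
x_1+x_2=x_3+x_4 .
\end{equation}

\begin{definition}[Corner problem]
An instance consists of $\kappa$, an integer $M=O(m)$, convex polygons $K,K'\subset[-M,M]^2$ with $O(m)$ vertices, and non-increasing functions $f_1,\dots,f_4\colon\R\to\R\cup\{-\infty\}$ that can be evaluated in $\Ot(1)$ time. An \emph{$s$-solution} is a pair $(y,x)\in K\times K'$ with $x_i+s\ge f_i(y_i+s)$ for all $i$. The \emph{activity} of the instance is one plus the number of pairs $(i,h)$ with $h\in\Z$, $|h|\le M+5$, and $|f_i(h)|\le M$.
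\end{definition}

\begin{lemma}\label{lem:corner}
On an instance of activity $r$, in $\Ot(m+rm^\gamma)$ time we can either find a $5$-solution or conclude that there is no $0$-solution.
\end{lemma}

\begin{proof}
Let $\widehat K=K+[-\frac12,\frac12]^2$, and let $F_i(h)$ be $f_i(\lfloor h\rfloor+2)$ truncated to $[-M-3,M+3]$. It suffices to find
\begin{equation}\label{eq:goal}
(y,x)\in\widehat K\times K'\quad\text{with}\quad x_i+2\ge F_i(y_i+2)\ \text{ for all } i,
\end{equation}
because moving $y$ into $K$ then gives a $5$-solution. Assume that there is a $0$-solution. Round its first component to a nearest lattice point $\hat y\in\widehat K$. Then the convex set
\[
\Pi=\{x: x_i\ge F_i(\hat y_i)\text{ for all }i\}
\]
meets $K'$.

\step{The boundary of $K'$}
Place $O(m)$ points on $\partial K'$ with spacing at most $1$. For each such point $x$, the conditions $F_i(y_i)\le x_i+1$ confine $y$ to four halfplanes. By binary search, we find these halfplanes and test whether they have a common point in $\widehat K$, in $\Ot(1)$ time. This achieves~\eqref{eq:goal} if $\Pi$ meets $\partial K'$. So we assume from now on that $\Pi\subset K'$.

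\step{Dropping one corner}
Let $x^\circ(y)$ be the point with $x_1=F_1(y_1)$ and $x_4=F_4(y_4)$. Call $y$ \emph{valid} if
\[
\text{(a) } y\in\widehat K,\qquad
\text{(b) } x^\circ(y)\in K',\qquad
\text{(c) } F_1(y_1)+F_2(y_2)\ge F_3(y_3)+F_4(y_4).
\]
Let $\Phi(y)=(1-\kappa)F_1(y_1)+F_2(y_2)+\kappa F_4(y_4)$. By~\eqref{eq:ident}, we have $x^\circ_2=F_2(y_2)-\Phi(y)$, and (c) implies $x^\circ_3\ge F_3(y_3)-\Phi(y)$. So a valid $y$ with $\Phi(y)\le0$ achieves~\eqref{eq:goal}.

The formulas~\eqref{eq:coords} are invariant under the exchange $1\leftrightarrow3$, $2\leftrightarrow4$. We run the rest of the algorithm for both labelings, and may thus assume that $\hat y$ satisfies (c). As $\Pi$ is nonempty, \eqref{eq:ident} gives $\Phi(\hat y)\le0$. Hence $x^\circ(\hat y)\in\Pi\subset K'$, and $\hat y$ is valid.

\step{Rows}
A \emph{row} is a line on which $y_1$ is a fixed integer. As $y_3$ increases along a row, $y_2$ decreases and $y_4$ does not decrease. So $x^\circ(y)$ moves monotonically along a line, and each of (a), (b), (c) holds on an interval of the row. We find the first and the last valid lattice point of each row by binary search. All points between them are valid.

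Let $y_4^{\max}$ be the value of $y_4$ at the last of these points. Among the valid lattice points of the row with $y_4>y_4^{\max}-2$, the integer $\lfloor y_4\rfloor$ takes at most three values. For each value, $\Phi$ is smallest at the first such point, and we test that point directly. If $\kappa=0$, this finishes the search. Otherwise, the remaining valid lattice points of the row span a segment, which we record as an interval of values of $z=\kappa y_2$. Rows in which nothing remains are discarded. So far we have spent $\Ot(m)$ time.

\step{The intervals move slowly}
We claim that the endpoints of the recorded intervals, taken in row order, have total variation $O(r)$. By (b), the coordinates $y_1$ and $y_4$ of all valid points lie in intervals $U_1$ and $U_4$ of length at most $r$. In each row, (a), (b), (c) impose bounds on $y_4$, and we view these bounds as functions of $y_1$.

The two bounds from (a) are convex and concave. Those from (b) arise from a convex and a concave function, which describe $K'$ in the coordinates $(x_1,x_4)$, by composition with monotone maps on both sides. So each of these four bounds has at most two monotone pieces.

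The left side of (c) minus its right side is non-increasing in $y_1$ and non-decreasing in $y_3$. So (c) bounds $y_3$ from below by a non-decreasing function of $y_1$. By~\eqref{eq:coords}, the resulting bound on $y_4$ drops by at most $1$ when $y_1$ grows by $1$.

After truncation to $U_4$, each of the five bounds therefore has variation $O(r)$ on $U_1$, and so do their maxima and minima. Removing the last part of a row and rounding to lattice points moves each endpoint by $O(1)$. Passing to $z=-y_4-(1-\kappa)y_1$ adds $O(r)$ in total. This proves the claim.

\step{Rectangles}
Build a balanced binary tree on the rows. For a node $v$, let $I_v$ be the intersection of the intervals of its rows. Pair the rows of $v$ with the closure of each of the at most two components of $I_v\setminus I_{\mathrm{parent}(v)}$; at the root, use $I_v$ itself. The union of these \emph{rectangles} is the union of the recorded segments. The length of $I_v\setminus I_{\mathrm{parent}(v)}$ is at most the variation of the endpoints among the rows of the parent. By the claim, the $O(r)$ rectangles have side lengths that sum to $\Ot(r)$.

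\step{Convolution}
For a rectangle, define
\[
\mathsf A[p]=\min\{\lfloor(1-\kappa)F_1(y_1)\rfloor:(1-\kappa)y_1\le p\},\qquad
\mathsf B[q]=\min\{\lfloor F_2(z/\kappa)\rfloor:z\le q\}.
\]
Here $y_1$ and $z$ range over the two sides of the rectangle. The integer $p$ runs from the smallest to the largest value of $\lceil(1-\kappa)y_1\rceil$, and $q$ does the same for $\lceil z\rceil$. Both sequences are non-increasing. We compute their convolution $\mathsf C$ and look for an index $t$ with
\[
\mathsf C[t]+\kappa F_4(2-t)\le0 .
\]
Over all rectangles, this takes $\Ot(rm^\gamma)$ time.

Suppose that the rectangle contains $\hat y$. Then $t=\lceil(1-\kappa)\hat y_1\rceil+\lceil\kappa\hat y_2\rceil$ satisfies $2-t>\hat y_4$, and it passes the test because $\Phi(\hat y)\le0$.

Conversely, let $t$ pass the test. One scan finds a point $y$ of the rectangle that attains $\mathsf C[t]$. It has $y_4\ge-t$, and so
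\[
(1-\kappa)F_1(y_1)+F_2(y_2)+\kappa F_4(y_4+2)\le2 .
\]
Define $x$ by $x_1=F_1(y_1)$ and $x_4=F_4(y_4+2)$. Since $y_4+2\le y_4^{\max}$, this is $x^\circ$ of a valid point in the same row, and thus $x\in K'$. By~\eqref{eq:ident} and (c), we get $x_2\ge F_2(y_2)-2$ and $x_3\ge F_3(y_3)-2$. So~\eqref{eq:goal} holds.
\end{proof}

\section{One-Sided Pairs}
\label{sec:onesided}

Fix a frame. We describe the test for the case in which no point of $Z$ is below $\sigma^0$. The other case is handled by reflecting the frame. Let
\[
\low(b)=\min_{Z}\,(Y-bX),\qquad e_b=Y-bX-\low(b)-w\nu(b).
\]
Thus $e_b(p)$ is the height of $p$ over the slab of slope $b$ and width $w$ whose lower line supports $Z$. On $\cR$, we have $e_b\le4$ for flat $b$, and
\begin{equation}\label{eq:lip}
|e_b-e_{b'}|\le4D\,|b-b'| .
\end{equation}

Call $P'\subseteq P$ \emph{sufficient} if the following holds for every flat $b$ and every trial width $w$: each $p\in P$ with $e_b(p)>13\eps$ is within distance $2\eps$ of $\conv\{q\in P':e_b(q)>9\eps\}$. The set $P$ itself is sufficient.

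\begin{lemma}\label{lem:sufficient}
A sufficient set of $O(m^3)$ points can be computed in $O(n+m^4)$ time.
\end{lemma}

\begin{proof}
Cut $\cR$ into a grid of $O(m^4)$ tiles of size $\eps D\times\eps$. Let $P_1$ consist of the ends of $P$ in these tiles, stored in an array indexed by the tiles.

Next we form \emph{long} tiles of horizontal length $\delta D$. First, cut $\cR$ into $O(m^3)$ long tiles of slope $0$. Second, let $\bar e_b$ denote $e_b$ for $w=1$. For each of the $O(m)$ flat multiples $b_0$ of $\delta/D$, cut the \emph{band} $\{|X|\le D,\ |\bar e_{b_0}|\le10\delta\}$ into $O(m^2)$ long tiles of slope $b_0$. Let $P'$ consist of the ends of $P_1$ in all long tiles. A band meets $O(m^3)$ grid tiles, so the total time is $O(n+m^4)$.

The function $e_b$ varies by at most $2\eps$ on a grid tile. By Observation~\ref{obs:ends}, applied twice, it remains to put each $q\in P_1$ with $e_b(q)>11\eps$ into a long tile on which $e_b>9\eps$. Round $b$ toward zero to a multiple $b_0$ of $\delta/D$. Then $|e_b-\bar e_{b_0}|\le7\delta$ on $\cR$. If $q$ is in the band of $b_0$, then $e_b$ varies by at most $\eps+\delta^2=2\eps$ on its tile in that band. Otherwise $e_b(q)>3\delta$, and $e_b$ varies by at most $\delta$ on its long tile of slope $0$.
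\end{proof}

\begin{lemma}\label{lem:onesided}
Suppose that we are given $Z$, a kernel of $S\setminus\cR$, and a sufficient set $P'$ of at most $m^4$ points. There is a test with running time $\Ot(m^3+(|P'|m^2)^{2/3})$ that succeeds if the target pair is one-sided.
\end{lemma}

\begin{proof}
For each scale $\theta=2^i\eps\le1$ with $i\ge0$, let $b_\theta$ denote $b$ rounded toward zero to a multiple of $\theta/D$. As $b$ ranges over the fine slopes, $b_\theta$ takes $O(1/\theta)$ values. For each of them, cut the region $\{4\theta<e_{b_\theta}\le22\theta\}$ into $18\theta/\eps$ lanes. By~\eqref{eq:lip}, inside $\cR$ these lanes lie in $\{e_b>0\}$ and cover $\{8\theta<e_b\le18\theta\}$. Hence, over all scales, the lanes that belong to $b$ cover $\cR\cap\{e_b>8\eps\}$.

There are $O(m^2\log m)$ lanes in total. We find the ends of $P'$ in all of them by Lemma~\ref{lem:range}. Let $E(\theta,b_\theta)$ be the set of ends for one scale and one rounded slope. It has $O(m)$ points if $\theta\le\delta$. Only $O(m)$ of the sets have $\theta>\delta$, and we replace each of those by a kernel, in $O(m^3)$ total time.

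For each fine $b$, let $E_b$ be the union of the sets $E(\theta,b_\theta)$ and the kernel of $S\setminus\cR$. It has $\Ot(m)$ points, so we can compute $\width(E_b)$ for all fine $b$ in $\Ot(m^3)$ time.

Suppose that some $E_b$ lies in a slab $\tau$ of width $w$. Then $\tau$ nearly covers $S\setminus\cR$. By Observation~\ref{obs:ends} and sufficiency, it also nearly covers the points of $P$ with $e_b>13\eps$. Because $Z$ is a kernel, all other points of $P$ satisfy
\[
\low(b)-O(\eps)\le Y-bX\le\low(b)+w\nu(b)+13\eps .
\]
So we return $\sigma(\low(b)+w\nu(b)/2,\,b)$ and $\tau$.

Finally, let $b$ be the slope of $\sigma^0$, and suppose that no point of $Z$ is below $\sigma^0$. Then every point with $e_b>0$ is above $\sigma^0$. Hence $E_b\subset\tau^0$, and the test succeeds.
\end{proof}

\section{Crossing Pairs}
\label{sec:crossing}

\subsection{A Small Certificate}

Fix a frame. We first show that the second slab of a crossing pair is much steeper than the first.

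\begin{lemma}\label{lem:steep}
If the target pair is crossing, then the inverse slope of $\tau^0$ is at most $5D$ in absolute value, and every point of $S$ satisfies
\begin{equation}\label{eq:cone}
|X|\le17D+5D\,|Y| .
\end{equation}
\end{lemma}

\begin{proof}
The slab $\tau^0$ contains a point of $\cR$ above $\sigma^0$ and a point of $\cR$ below $\sigma^0$. Suppose that its slope is less than $1/(5D)$ in absolute value. If we move both of its bounding lines vertically outward by $0.41$, it covers $\sigma^0\cap\cR$, and hence $S$. Then $\width(S)\le1.82$, which contradicts~\eqref{eq:width}. This proves the first claim. Since $\tau^0$ meets $\cR$ and its horizontal sections have length at most $6D$, inequality~\eqref{eq:cone} holds on $\tau^0\cup\cR\supset S$.
\end{proof}

Our test fails at once if~\eqref{eq:cone} is violated, so we assume~\eqref{eq:cone} from now on. A point of $S$ is \emph{near} if $|Y|\le5$, and \emph{far} otherwise. Near points have $|X|\le42D$. A \emph{flat slab} is a slab $\sigma(a,b)$ with $b$ flat and $|a|\le3$. A far point is at distance more than $1$ from every flat slab, on the side given by the sign of $Y$. It also follows that every point of $S$ above a flat slab has a larger $Y$-coordinate than every point of $S$ below it. An inverse slope $d$ is \emph{steep} if $|d|\le25D$.

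Cover the near points by $O(m^2)$ lanes of slope $1/(30D)$, and again by $O(m^2)$ lanes of slope $-1/(30D)$. We call these two slopes \emph{diagonal}. Let $Q$ consist of
\begin{itemize}
\item the ends of the near points in all of these lanes,
\item the set $Z$, a kernel of $S$, and a kernel of the far points, and
\item a highest and a lowest point of $S$.
\end{itemize}
Then $|Q|=O(m^2)$, and $Q$ is found in $O(n+m^2)$ time. By~\eqref{eq:width}, we have $\width(Q)>w$.

\begin{lemma}\label{lem:certificate}
Let $\sigma$ be a flat slab and let $\tau=\tau(c,d)$ with $d$ steep. If $\sigma\cup\tau$ nearly covers $Q$, then it nearly covers $S$.
\end{lemma}

\begin{proof}
Widen both slabs by $O(\eps)$ so that they cover $Q$. The kernel of the far points lies in $\tau$, so $\tau$ nearly covers all far points.

Suppose that a near point $p$ is at distance more than $\eps$ from both slabs. It lies in one of the four wedges outside $\sigma\cup\tau$. One side of this wedge is flat and the other is steep, so some diagonal ray from $p$ moves away from both slabs. Consider the lane through $p$ parallel to this ray. Its end in the direction of the ray is within distance $\eps$ of the ray. That end is an uncovered point of $Q$, a contradiction.
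\end{proof}

A \emph{query} specifies two linear forms $f,u$ and a number $h$. One form is $\pm(Y-bX)$ with $b$ flat, and the other is $\pm(X-dY)$ with $d$ steep. The answer is a point that maximizes $u$ over $\{p\in Q:f(p)>h\}$, if this set is nonempty.

\begin{lemma}\label{lem:query}
After $\Ot(m^2)$ preprocessing time, a query takes $\Ot(1)$ time.
\end{lemma}

\begin{proof}
For each of the four forms $g=\pm Y\pm X/(30D)$, store $Q$ in a balanced tree sorted by $g$, with a convex hull at every node. These four forms divide the plane of linear forms into four sectors, and $f$ and $u$ lie in adjacent open sectors. Hence $u=\lambda f+\lambda' g$ for one of the forms $g$ and some $\lambda,\lambda'>0$.

Descend the tree of $g$ to find the last point $q$ with $f(q)>h$. Then maximize $u$ over the prefix that ends at $q$. This prefix contains all points with $f>h$. Any other point $p$ in it has $f(p)<f(q)$ and $g(p)\le g(q)$, so $u(p)<u(q)$. Both steps use $O(\log m)$ extreme-point searches on convex hulls.
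\end{proof}

\subsection{Critical Pairs}

Divide the fine slopes into $O(m)$ \emph{classes} of at most $m$ consecutive slopes each. We require that a single point $z_N$ maximizes $Y-bX$ over $Z$ for all $b$ in a class, and that a single point $z_S$ minimizes it. This is possible because $|Z|=O(m)$.

For a class, let $z^+$ be either $z_N$ or the highest point of $S$, and let $z^-$ be either $z_S$ or the lowest point of $S$. Put
\[
H=Y(z^+)-Y(z^-),\qquad\Lambda=|z^+z^-|/H .
\]
We call $(z^+,z^-)$ a \emph{guide} if $H$ is at least the vertical extent of $S$ minus $0.2$, and $\Lambda\le10D$. A class has at most four guides. For a guide, \eqref{eq:width} gives $w/H\le0.6$, and all points of $S$ have $|Y|\le2H$.

Let $d^\circ$ be the inverse slope of $z^+z^-$, so that $\Lambda=\nu(d^\circ)$. A slab of width $w$ and inverse slope $d$ can contain both $z^+$ and $z^-$ exactly if $|d-d^\circ|\le(w/H)\nu(d)$. Let $J$ be the set of these $d$. Since $\nu$ is $1$-Lipschitz and $w/H\le0.6$, the set $J$ is an interval, and
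\begin{equation}\label{eq:J}
\Lambda/1.6\le\nu(d)\le2.5\Lambda\ \text{ for } d\in J,\qquad |J|=O(\Lambda/H).
\end{equation}
In particular, every $d\in J$ is steep.

Let $Q^+(a,b)$ and $Q^-(a,b)$ be the sets of points of $Q$ above and below $\sigma(a,b)$. Let $\rho^\pm(a,b,d)$ be the maximum of $X-dY$ over $Q^\pm(a,b)$, where $\max\emptyset=-\infty$.

\begin{definition}[Critical pair]
Fix a class and a guide. A pair $(\sigma(a,b),\tau(c,d))$ that covers $Q$ is \emph{critical} if $a\in\eps\Z$, $|a|\le2$, $b$ is in the class, $|c|\le100D$, $d\in J$, and
\[
c+w\nu(d)/2=\rho^+(a,b,d)\ge\rho^-(a,b,d),\qquad
\rho^+(a+\eps,b,d)<\rho^-(a+\eps,b,d).
\]
\end{definition}

\begin{lemma}\label{lem:critical}
If the target pair is crossing, then there is a critical pair for some class and guide, possibly after reversing one or both coordinate axes.
\end{lemma}

\begin{proof}
Let $\sigma^0=\sigma(a^0,b)$, and take the class of $b$. The point $z_N$ is above $\sigma^0$. If the highest point of $S$ is above $\sigma^0$ too, let it be $z^+$. Otherwise that point is near and at most $0.1$ higher than $z_N$, and we let $z^+=z_N$. Choose $z^-$ symmetrically. Then $H$ is large enough. Both points lie in $\tau^0$, so Lemma~\ref{lem:steep} and the first inequality of~\eqref{eq:J} give $\Lambda\le10D$. Thus $(z^+,z^-)$ is a guide.

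Let $\tau'$ be a narrowest slab containing $Q\setminus\sigma^0$. It has width at most $w$ and contains $z^\pm$, so its inverse slope $d$ lies in $J$. We claim that one of the sets $Q^\pm(a^0,b)$ touches both bounding lines of $\tau'$. This is the dominance property of~\cite{AB}. If it failed, one line would be touched only by $Q^+$ and the other only by $Q^-$. The convex hulls of the two contact sets are joined by a segment orthogonal to $\tau'$, since otherwise a small rotation would give a narrower slab. But $\conv(Q^+)$ and $\conv(Q^-)$ are more than $w$ apart. This proves the claim. After reversing the $Y$-axis if necessary, $Q^+$ touches both lines.

Call an offset $a\ge a^0$ \emph{dominant} if $Q^-(a,b)$ lies in the narrowest slab of inverse slope $d$ around $Q^+(a,b)$. The offset $a^0$ is dominant. For a dominant $a$, we have $Q\setminus\sigma(a,b)\subset\tau'$. So $\sigma(a,b)$ must meet $\sigma^0$, as otherwise $Q\subset\tau'$. Hence dominant offsets are at most $1.7$, and there is a dominant $a\in\eps\Z$ such that $a+\eps$ is not dominant. After reversing the $X$-axis if necessary, $\rho^+(a+\eps,b,d)<\rho^-(a+\eps,b,d)$.

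Let $c=\rho^+(a,b,d)-w\nu(d)/2$. Then $\tau(c,d)$ covers $Q\setminus\sigma(a,b)$. Its right bounding line lies in $\tau'$, and $\tau'$ meets $\cR$, so $|c|\le100D$.
\end{proof}

\subsection{Heavy and Light Windows}

Fix a class with first slope $b_0$ and last slope $b_1$, and fix a guide. Divide $J$ into $m$ equal parts with endpoints $d_0<\dots<d_m$. On $[b_0,b_1]$, let $\bar\nu$ be the tangent to $\nu$ at $b_0$. On $[d_{j-1},d_j]$, let it be the tangent at $d_j$. From $\nu''=\nu^{-3}$ and~\eqref{eq:J}, we get
\begin{equation}\label{eq:tangent}
0\le\nu(b)-\bar\nu(b)=O(\eps),\qquad0\le\nu(d)-\bar\nu(d)=O(\eps\Lambda).
\end{equation}

Let $\ind(a,b)$ be the number of indices $j\in\{0,\dots,m\}$ with $\rho^+(a,b,d_j)\ge\rho^-(a,b,d_j)$. Since $Q^+$ lies higher than $Q^-$, the difference $\rho^+-\rho^-$ is non-increasing in $d$. So these indices form an initial segment, and $\ind(a,b)$ is found with $O(\log m)$ queries. The function $\ind$ is non-increasing in $a$. A critical pair with $d\in[d_{j-1},d_j]$ satisfies
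\begin{equation}\label{eq:path}
\ind(a+\eps,b)\le j\le\ind(a,b).
\end{equation}

A \emph{window} is an interval $[a_0,a_0+\delta)$ with $a_0\in\delta\Z$ and $|a_0|\le2$. Put $a'=a_0-50\delta$ and $a''=a_0+50\delta$. Near points have $|(b-b_0)X|\le42\delta$. Hence, for $a\in[a_0,a_0+\delta]$ and $b$ in the class,
\begin{equation}\label{eq:nest}
Q^+(a'',b_0)\subseteq Q^+(a,b)\subseteq Q^+(a',b_0),\qquad
Q^-(a',b_0)\subseteq Q^-(a,b)\subseteq Q^-(a'',b_0).
\end{equation}
So $\ind(a,b)$ lies between $j''=\ind(a'',b_0)$ and $j'=\ind(a',b_0)$. The \emph{load} of the window is $k=j'-j''+1$. By telescoping, the loads of all windows sum to $O(m)$.

By~\eqref{eq:path}, a window with $j''=m+1$ contains the offset of no critical pair, and we discard it. Any other window is \emph{heavy} if $k>\sqrt m$ or $j'=m+1$, and \emph{light} otherwise. There are $O(\sqrt m)$ heavy windows.

\begin{lemma}\label{lem:heavy}
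If a window contains the offset $a$ of a critical pair, then in $\Ot(m^2)$ time we can find a flat slab and a slab $\tau(c,d)$ with $d\in J$ that nearly cover $Q$.
\end{lemma}

\begin{proof}
For each $b$ in the class, there are $O(m)$ pairs $(a,j)$ that satisfy~\eqref{eq:path} with $a\in\eps\Z$ in the window and $1\le j\le m$. For each, consider the function
\[
d\ \mapsto\ \max_{Q\setminus\sigma(a,b)}(X-dY)-\min_{Q\setminus\sigma(a,b)}(X-dY)-w\bar\nu(d)
\]
on $[d_{j-1},d_j]$. It is convex and $O(H)$-Lipschitz, and four queries evaluate it. We minimize it by binary search over $m+1$ equally spaced values, whose spacing is $O(\eps\Lambda/H)$. For the triple $(b,a,j)$ of a critical pair, the minimum is $O(\eps\Lambda)$ by~\eqref{eq:tangent}. Whenever the minimum is this small, \eqref{eq:J} shows that $Q\setminus\sigma(a,b)$ lies in a slab of inverse slope $d$ and width $w+O(\eps)$.
\end{proof}

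We can afford this for the heavy windows only. In a light window, the second slab has little freedom.

\begin{lemma}\label{lem:light}
For a light window of load $k$, in $\Ot(1)$ time we can find an interval of length $O(k\delta\Lambda)$ that contains the value $c$ of every critical pair whose offset $a$ lies in the window.
\end{lemma}

\begin{proof}
By~\eqref{eq:nest}, such a pair has
\[
\rho^-(a',b_0,d)\le\rho^-(a,b,d)\le c+w\nu(d)/2=\rho^+(a,b,d)\le\rho^+(a',b_0,d).
\]
By~\eqref{eq:path}, $|d-d_{j'}|=O(k\delta\Lambda/H)$. Replacing $d$ by $d_{j'}$ therefore changes $\nu(d)$ and the two outer terms by $O(k\delta\Lambda)$. The definition of $j'$ gives $\rho^+(a',b_0,d_{j'})<\rho^-(a',b_0,d_{j'})$. Hence $c$ is within $O(k\delta\Lambda)$ of $\rho^-(a',b_0,d_{j'})-w\nu(d_{j'})/2$.
\end{proof}

\subsection{Searching a Box}

A \emph{box} is the set of all pairs $(\sigma(a,b),\tau(c,d))$ with real parameters
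\[
a\in[a_0,a_0+\delta],\qquad b\in[b_0,b_1],\qquad c\in[c_0,c_0+\delta\Lambda],\qquad d\in[d_{j-1},d_j],
\]
where $c_0\in\delta\Lambda\Z$ and $|c_0|\le101D$. By~\eqref{eq:path} and Lemma~\ref{lem:light}, the critical pairs of a light window lie in at most $k$ \emph{groups} of $O(k)$ boxes each, where the boxes of a group differ only in $c_0$.

\begin{lemma}\label{lem:box}
For each box, in $\Ot(m)$ time we can build an instance of the corner problem such that the following hold.
\begin{enumerate}
\item[(i)] If a pair in the box covers $Q$, then the instance has a $0$-solution.
\item[(ii)] Every $5$-solution gives a pair in the box that nearly covers $Q$.
\item[(iii)] The activities of the instances of one group sum to $O(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The slabs $\bar\sigma=\sigma(a_0,b_0)$ and $\bar\tau=\tau(c_0,d_j)$ have the same width, so they intersect in a rhombus. Name its corners $v_1,\dots,v_4$ in cyclic order so that the angle $\varphi$ at $v_1$ is at most $\pi/2$, and $v_1v_2$ lies on a bounding line of $\bar\sigma$. Let $\kappa=\cos\varphi$. Since $|b_0d_j|\le1/40$, the corners have $|X|=O(D)$ and $|Y|=O(1)$.

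\step{Coordinates}
For a pair $(\sigma,\tau)$ in the box, put
\[
\eta_i=\pm(Y-bX-a)-\tfrac12w\nu(b),\qquad
\xi_i=\bigl(\pm(X-dY-c)-\tfrac12w\nu(d)\bigr)/\Lambda ,
\]
with the signs for which both functions vanish at $v_i$ when $(\sigma,\tau)=(\bar\sigma,\bar\tau)$. The complement of $\sigma\cup\tau$ consists of the four wedges $W_i=\{\eta_i>0,\ \xi_i>0\}$. Define $\eps y_i$ and $\eps x_i$ to be $-\eta_i(v_i)$ and $-\xi_i(v_i)$, computed with $\bar\nu$ in place of $\nu$. Explicitly,
\[
\eps y_i=\pm\bigl((a-a_0)+(b-b_0)X_i\bigr),\qquad X_i=X(v_i)\pm\tfrac12w\nu'(b_0).
\]
Here $X_i$ is the $X$-coordinate of the orthogonal projection of $v_i$ onto the center line of $\bar\sigma$. Measured in side lengths of the rhombus, the projections of $v_3,v_2,v_4,v_1$ lie at positions $0,\kappa,1,1+\kappa$ on this line. The sign for $i=1,2$ is opposite to the sign for $i=3,4$. Linear interpolation now gives the formulas for $y_2$ and $y_4$ in~\eqref{eq:coords}. The same argument for $\bar\tau$, with $v_2$ and $v_4$ exchanged, gives those for $x_2$ and $x_4$.

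The maps $(a,b)\mapsto(y_1,y_3)$ and $(c,d)\mapsto(x_1,x_3)$ are affine bijections. They send the box into $[-M,M]^2\times[-M,M]^2$, for an integer $M=O(m)$ that does not depend on the box.

\step{The polygons}
As the pair ranges over the box, $\eta_i(p)$ varies by $O(\delta)$ for every near point $p$, and $\xi_i(p)$ varies by $O(\delta)$ for every $p\in Q$. So we can widen $\bar\sigma$ and $\bar\tau$ by $O(\delta)$ to slabs $\bar\sigma^+$ and $\bar\tau^+$ such that $Q\cap\sigma\subset\bar\sigma^+$ and $Q\cap\tau\subset\bar\tau^+$ throughout the box.

For each slope $b$ of the class, use queries to find the two points of $Q\setminus\bar\tau^+$ at which $Y-bX$ is extreme. Let $K$ be the set of parameters $(a,b)$ of the box, written in the coordinates $y$, such that
\[
|Y-bX-a|\le\tfrac12w\bar\nu(b)+C\eps
\]
at all of these $O(m)$ points. Here $C$ is a sufficiently large constant. The set $K$ is a convex polygon. If $\sigma$ contains $Q\setminus\bar\tau^+$, then $y\in K$ by~\eqref{eq:tangent}. Conversely, if $y\in K$, then $Q\setminus\bar\tau^+$ has no far point, and $\sigma$ nearly covers it because the slopes of the class are $\eps/D$ apart.

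Define $K'$ in the same way from $Q\setminus\bar\sigma^+$, using $m+1$ equally spaced values of $d$ and the tolerance $C\eps\Lambda$. If $\tau$ contains $Q\setminus\bar\sigma^+$, then $x\in K'$. If $x\in K'$, then $\tau$ nearly covers $Q\setminus\bar\sigma^+$.

\step{The staircases}
One side of $W_i$ turns monotonically with $b$, and the other with $d$. So some choice of $b\in\{b_0,b_1\}$ and $d\in\{d_{j-1},d_j\}$ gives a wedge whose cone of directions is contained in that of $W_i$ for every pair in the box. Let $u_i$ and $u_i'$ be the linear parts of $\eta_i$ and $\xi_i$ for this choice. Define
\[
f_i(h)=\max\bigl\{u_i'(p-v_i)/\eps\ :\ p\in Q,\ u_i(p-v_i)/\eps>h+C\bigr\}-C .
\]
This function is non-increasing, and one query evaluates it.

Say that a point is \emph{close} to $v_i$ if it differs from $v_i$ by $O(\delta\Lambda)$ in $X$ and by $O(\delta)$ in $Y$. We have $|b|\Lambda\le1/100$ and $|d|\le2.5\Lambda$, so every point with $|\eta_i|,|\xi_i|=O(\delta)$ is close to $v_i$. In the box, $b$ varies by $O(\delta/\Lambda)$ and $d$ by $O(\delta\Lambda)$. Together with~\eqref{eq:tangent}, this shows that every point $p$ close to $v_i$ satisfies
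\begin{equation}\label{eq:local}
\eta_i(p)=u_i(p-v_i)-\eps y_i+O(\eps),\qquad
\xi_i(p)=u_i'(p-v_i)-\eps x_i+O(\eps),
\end{equation}
with constants that do not depend on $C$.

\step{Proof of (i)}
Let $(\sigma,\tau)$ cover $Q$. Then $Q\setminus\bar\tau^+\subset\sigma$ and $Q\setminus\bar\sigma^+\subset\tau$, so $(y,x)\in K\times K'$. Let $o$ be the apex of $W_i$. The region $\{u_i>u_i(o),\ u_i'>u_i'(o)\}$ lies in $W_i$, so it misses $Q$. Applying~\eqref{eq:local} to $o$ gives $x_i\ge f_i(y_i)$.

\step{Proof of (ii)}
The polygons take care of the points outside $\bar\sigma^+\cap\bar\tau^+$. Any other uncovered point $p\in Q$ lies in some $W_i$ and is close to $v_i$. Since $x_i+5\ge f_i(y_i+5)$, we have $u_i(p-v_i)\le\eps(y_i+5+C)$ or $u_i'(p-v_i)\le\eps(x_i+5+C)$. By~\eqref{eq:local}, $p$ is within distance $O(\eps)$ of $\sigma$ or $\tau$.

\step{Proof of (iii)}
The rhombi of a group are translates of each other along $\bar\sigma$. We label them consistently, so that $u_i$ and $u_i'$ are common to the group. Fix $i$, and let $G(\lambda)=\max\{u_i'(p):p\in Q,\ u_i(p)>\lambda\}$.

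For one box, the real numbers $h$ with $|h|\le M+5$ and $|f_i(h)|\le M$ form an interval. The substitution $\lambda=u_i(v_i)+\eps(h+C)$ turns it into an interval on which
\[
\lambda=u_i(v_i)+O(\delta)\qquad\text{and}\qquad G(\lambda)=u_i'(v_i)+O(\delta).
\]
Over the group, $v_i$ stays on one line of slope $b_0$ and has $|X|=O(D)$, so $u_i(v_i)$ varies by $O(\delta)$. Thus all of these intervals lie in a common range of length $O(\delta)$. On the other hand, $u_i'(v_i)$ equals $\pm c_0/\Lambda$ plus a constant, up to $O(\delta)$, and the values $c_0/\Lambda$ are $\delta$ apart. So each $\lambda$ lies in $O(1)$ of the intervals. Their total length is $O(\delta)$ in terms of $\lambda$, which is $O(m)$ in terms of $h$. The group has $O(m)$ boxes, and (iii) follows.
\end{proof}

\begin{lemma}\label{lem:crossing}
After $O(n+m^2)$ preprocessing time for the frame, there is a test with running time $\Ot(m^{3+\gamma})$ that succeeds if the target pair is crossing.
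\end{lemma}

\begin{proof}
The preprocessing checks~\eqref{eq:cone} and computes $Q$. The test goes through the four orientations of the axes, the $O(m)$ classes, and their guides. For each choice, we apply Lemma~\ref{lem:heavy} to the $O(\sqrt m)$ heavy windows, in $\Ot(m^{5/2})$ time. The light windows give $O(m)$ groups in total, each with $O(\sqrt m)$ boxes. By Lemmas~\ref{lem:corner} and~\ref{lem:box}, a group is searched in $\Ot(m^{3/2}+m^{1+\gamma})$ time. As $\gamma\ge1/2$, the total is $\Ot(m^{3+\gamma})$.

Any pair that we find nearly covers $S$ by Lemma~\ref{lem:certificate}. If the target pair is crossing, then a critical pair exists by Lemma~\ref{lem:critical}, and the search of its window or box succeeds.
\end{proof}

\section{General Two-Line-Center}
\label{sec:general}

We process each of the $O(1)$ frames of Lemma~\ref{lem:frame}. The kernels, the sufficient sets, and $Q$ do not depend on $w$, so we compute them once. We then perform a binary search over the multiples $w$ of $\eps$ with $|w-1|\le2\delta$. Each of the $O(\log m)$ steps runs the tests of Lemmas~\ref{lem:onesided} and~\ref{lem:crossing}. The search moves to smaller widths if one of them succeeds, and to larger widths otherwise.

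In a good frame, a test succeeds for every $w\ge w^*+4\eps$. So the search finds a successful $w\le w^*+5\eps$. Take the pair with the smallest successful $w$ over all frames. It nearly covers $S$, and in $O(n)$ time we widen its slabs until they cover $S$. Their width is then $w^*+O(\eps)=(1+O(\eps))w^*$.

For a deterministic algorithm, we use $\gamma=0.94$ and the sufficient sets of Lemma~\ref{lem:sufficient}. The running time is
\[
O(n+m^4)+\Ot(m^{10/3}+m^{3.94})=O(n+m^4).
\]
If $n\le m^4$, we may instead use $P'=P$ and $\gamma=1/2$, which takes $\Ot((nm^2)^{2/3}+m^{7/2})$ time. We repeat each convolution $O(\log m)$ times and take the majority, so that all of them are correct with probability at least $1-\eps$. Dividing $\eps$ by a constant gives our main result.

\begin{theorem}\label{thm:main}
Let $S$ be a set of $n$ points in the plane and let $0<\eps\le1/2$. Two slabs of width at most $(1+\eps)w^*$ that cover $S$ can be computed deterministically in $O(n+1/\eps^2)$ time. If $n\le1/\eps^2$, they can also be computed, with probability at least $1-\eps$, in $\Ot((n/\eps)^{2/3}+1/\eps^{7/4})$ time.
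\end{theorem}

\section{Future Work}

The barrier in Appendix~\ref{sec:barrier} concerns one-sided pairs, which are also the only source of the terms $1/\eps^2$ and $(n/\eps)^{2/3}$ in Theorem~\ref{thm:main}. It would be valuable to derive such a barrier from a standard hypothesis of fine-grained complexity.

We have no matching evidence for the term $1/\eps^{7/4}$. Our algorithm treats the boxes independently, although the linear model changes from one box to the next. This suggests that few boxes can be nearly optimal at the same time, but we have not proved such a bound. In particular, it is open whether near-linear time is possible for $\eps=1/n$.

\begin{thebibliography}{99}\small
\bibitem{AHV} P.~K. Agarwal, S.~Har-Peled, and K.~R. Varadarajan. Approximating extent measures of points. \emph{J. ACM} 51(4), 2004.
\bibitem{APV03} P.~K. Agarwal, C.~M. Procopiuc, and K.~R. Varadarajan. A $(1+\eps)$-approximation algorithm for 2-line-center. \emph{Comput. Geom.} 26(2):119--128, 2003.
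\bibitem{APV05} P.~K. Agarwal, C.~M. Procopiuc, and K.~R. Varadarajan. Approximation algorithms for a $k$-line center. \emph{Algorithmica} 42, 2005.
\bibitem{AB} T.~Ahn and S.~W. Bae. Constrained two-line center problems. In \emph{ISAAC}, 2024. arXiv:2409.13304.
\bibitem{BDP} K.~Bringmann, A.~D\"urr, and A.~Polak. Even faster knapsack via rectangular monotone min-plus convolution and balancing. In \emph{ESA}, 2024. arXiv:2404.05681.
\bibitem{Chan} T.~M. Chan. Faster core-set constructions and data-stream algorithms in fixed dimensions. \emph{Comput. Geom.} 35, 2006.
\bibitem{CL} T.~M. Chan and M.~Lewenstein. Clustered integer 3SUM via additive combinatorics. In \emph{STOC}, 2015. arXiv:1502.05204.
\bibitem{CZ} T.~M. Chan and D.~W. Zheng. Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees. In \emph{SODA}, 2022. arXiv:2111.03744.
\bibitem{Chazelle} B.~Chazelle. Cutting hyperplanes for divide-and-conquer. \emph{Discrete Comput. Geom.} 9, 1993.
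\bibitem{CDXZ} S.~Chi, R.~Duan, T.~Xie, and T.~Zhang. Faster min-plus product for monotone instances. In \emph{STOC}, 2022.
\bibitem{CMS} C.~Chung, A.~Maheshwari, and M.~Smid. Linear-time $(1+\eps)$-approximation algorithms for two-line-center problems. In \emph{SoCG}, 2026. arXiv:2601.03516.
\bibitem{GKST} G.~Gokaj, M.~K\"unnemann, S.~Storandt, and C.~Truschel. Approximating Pareto sum via bounded monotone min-plus convolution. arXiv:2603.25449, 2026.
\bibitem{JK} J.~W. Jaromczyk and M.~Kowaluk. The two-line center problem from a polar view: a new algorithm and data structure. In \emph{WADS}, 1995.
\bibitem{MT} N.~Megiddo and A.~Tamir. On the complexity of locating linear facilities in the plane. \emph{Oper. Res. Lett.} 1(5), 1982.
\end{thebibliography}

\appendix

\section{A Barrier for Linear-Time Algorithms}
\label{sec:barrier}

An instance of the \emph{empty-line problem} consists of integers $U\ge k\ge2$, a set $G\subseteq\{0,\dots,U\}^2$, and a set $\mathcal L$ of lines $x+iy=z$ with integers $0\le i<k$ and $0\le z\le kU$. The question is whether some line of $\mathcal L$ contains no point of $G$.

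Consider instances with $|G|=\Theta(U^2/k)$ and $|\mathcal L|\ge kU$, where $k$ is a small power of $U$. Projecting $G$ in all $k$ directions takes $\Theta(U^2)$ time. The term $(|G||\mathcal L|)^{2/3}$ in the running time for Hopcroft's problem~\cite{CZ} is also $\Omega(U^2)$. Both exceed $|G|$ by the polynomial factor $k$, and we know of no near-linear algorithm for these instances.

\begin{theorem}\label{thm:barrier}
The empty-line problem reduces, in $O(|G|+Uk^5)$ time, to computing a $(1+\eps)$-approximate two-line-center of $|G|+O(Uk^5)$ points with $1/\eps=O(Uk^5)$. Hence an $O(n+1/\eps^{2-\beta})$-time approximation algorithm with $0<\beta\le1$ would solve the empty-line problem in $O(|G|+U^2/k)$ time for all $k\le U^{\beta/11}$.
\end{theorem}

\begin{proof}
Let $c>0$ be a sufficiently small constant, and put $T=4kU$, $\lambda=c/k^3$, and $\zeta=\lambda/(2kT)$.

\step{A curve of constant width}
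Let $\psi$ be a piecewise polynomial $C^2$ function that vanishes outside $[-1,k]$ and equals $t-i$ on $[i,i+\frac14]$ for each integer $0\le i<k$. Taking a sum of translates of one fixed bump, we may assume that $\psi,\psi',\psi''$ are bounded by an absolute constant. Let
\[
u_\alpha=(\cos\alpha,\sin\alpha),\qquad g(\alpha)=\lambda\cos\alpha\cdot\psi(\tan\alpha).
\]
Then $g(\alpha+\pi)=-g(\alpha)$, and $|g|,|g'|,|g''|=O(\lambda k^3)=O(c)$. So $1+g$ is the support function of a convex curve $\Gamma$ of constant width $2$. It lies within $O(c)$ of the unit circle and has curvature $1+O(c)$.

The \emph{midline} $\ell_\alpha=\{p:\langle p,u_\alpha\rangle=g(\alpha)\}$ crosses $\Gamma$ almost orthogonally in two points. Let $q(\alpha)$ be the one near $u_{\alpha+\pi/2}$; the other is $q(\alpha-\pi)$. As $\alpha$ grows, $q(\alpha)$ moves counterclockwise with speed $1+O(c)$.

\step{The point set}
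For each line $x+iy=z$ of $\mathcal L$, \emph{mark} the midline $\ell_\alpha$ with $\tan\alpha=i+z/T$ and $0\le\alpha<\pi/2$. Map each $(x,y)\in G$ to $p=\lambda(x,y)/(T+y)$. Then
\[
\langle p,u_\alpha\rangle-g(\alpha)=\lambda\cos\alpha\cdot\frac{x+iy-z}{T+y}.
\]
Since $\cos\alpha\ge1/k$, the point $p$ lies on $\ell_\alpha$ if $x+iy=z$, and is at distance at least $\zeta$ from it otherwise.

Place $O(1/\zeta)$ points along $\Gamma$ with spacing at most $\zeta/10$, and delete those at distance less than $\zeta$ from a marked midline. Let $S$ consist of the remaining points and the images of $G$. Marked angles differ by at least $1/(k^2T)\ge\zeta/c$, so the deleted stretches are well separated. Hence an arc of $\Gamma$ without points of $S$ has length at most $3\zeta$. If its length exceeds $\zeta/5$, it lies within $O(\zeta)$ of a point where a marked midline crosses $\Gamma$.

\step{An empty line gives a narrow cover}
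If a line of $\mathcal L$ misses $G$, then all of $S$ is at distance between $\zeta$ and $1$ from its midline. So $w^*\le1-\zeta$.

\step{A narrow cover gives an empty line}
Suppose that two slabs of width $1-\zeta/2$ cover $S$. They cover all of $\Gamma$ except for at most four arcs of length at most $3\zeta$. A slab of width $1$ covers at most half of the unit circle, with equality only if it is bounded by a tangent and a diameter. By compactness, for small $c$ our two slabs are close to two such slabs that cover complementary half circles. So they have the form
\[
\{p:\ h_s-1+\zeta/2\le\langle p,u_{\alpha_s}\rangle\le h_s\},\qquad s=1,2,
\]
where $h_s$ is close to $1$ and, after renaming, $\alpha_2=\alpha_1+\pi+\omega$ for a small $\omega\ge0$.

The arc of $\Gamma$ beyond the line $\langle p,u_{\alpha_s}\rangle=h_s$ is outside both slabs. It therefore has length at most $3\zeta$, and $h_s\ge1+g(\alpha_s)-O(\zeta^2)$. Thus slab $s$ lies in the halfplane $\langle p,u_{\alpha_s}\rangle\ge g(\alpha_s)+\zeta/3$.

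It follows that the arc from $q(\alpha_1)$ to $q(\alpha_1+\omega)$, extended by $\zeta/4$ at both ends, contains no point of $S$. Hence $\omega=O(\zeta)$, and modulo $\pi$ both $\alpha_1$ and $\alpha_2$ are within $O(\zeta)$ of one marked angle $\alpha$. Suppose that the image $p$ of a point of $G$ lies on $\ell_\alpha$. Since $|p|$ and $|g'|$ are $O(c)$, its distance from $\ell_{\alpha_1}$ and from $\ell_{\alpha_2}$ is $O(c\zeta)<\zeta/3$. Then $p$ is uncovered, a contradiction. So the line of $\mathcal L$ that marked $\ell_\alpha$ misses $G$.

\smallskip
Let $\eps=\zeta/2$, so that $1/\eps=O(Uk^5)$. By the last two steps, a $(1+\eps)$-approximate cover has width at most $1-\zeta/2$ exactly if there is an empty line. Finally, $k\le U^{\beta/11}$ implies $(Uk^5)^{2-\beta}\le U^2/k$.
\end{proof}

\end{document}
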